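# Intermittent Kalman Filtering over Arbitrary Erasure Channels: Eigenvalue Cycles and Sparse Packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kalman filtering when the observations cross an erasure channel with arbitrary memory. Park and Sahai expressed the stability threshold for i.i.d. erasures through eigenvalue cycles. Marelli, Sui, Rohr and Fu extended it, apart from the critical case, to a class of weakly dependent cyclostationary channels. We prove the eigenvalue-cycle criterion under weak dependence alone, critical case included. Away from the critical case we also prove it for a class of channels that need not be mixing, including Rayleigh fading with any covariance. The criterion is false for general stationary channels, and for systems with algebraic eigenvalues we determine exactly the channels on which it is true. Two further results assume nothing about the channel: a necessary and sufficient condition for robust stability of every system, and the stability threshold of almost every system.

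## I. Introduction

A sensor that reports to a remote estimator over a packet network cannot count on every report arriving. If the plant is unstable, the estimation error grows exponentially while packets are missing. Whether its mean stays bounded depends on how this growth compares with the rarity of long outages.

Sinopoli *et al.* [1] formulated this question as *intermittent Kalman filtering* and showed that i.i.d. erasures have a critical probability. Mo and Sinopoli [2] computed it for non-degenerate systems and for diagonalizable second-order systems. Park and Sahai [3] then found it for all systems. In their answer the system splits into *eigenvalue cycles*, and each cycle is governed by the most likely erasure pattern that hides it completely.

Real networks lose packets in bursts, and Markovian losses have been studied under various restrictions on the plant [4]–[7]. The most general result we know is that of Marelli, Sui, Rohr and Fu [8]. It allows any system matrix, but it imposes three conditions on the channel and leaves the critical case undecided.

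One would like the eigenvalue-cycle criterion to hold for every channel. We will see that it does not, and that the only obstruction is a long outage interrupted by a sparse set of packets. The criterion holds whenever such outages are not exponentially more likely than complete ones. For almost every system we also find the quantity that replaces it on an arbitrary channel.

Section II states the problem and the earlier results, and Section III collects definitions. Section IV explains the role of sparse packets. Section V gives the characterization and extends it to random system matrices. Section VI treats the channels on which the criterion fails. The proofs are in Section VII and the Appendix.

## II. Problem Statement

For $n\ge0$, consider

$$x[n+1]=Ax[n]+Bw[n],\qquad y[n]=C_{\gamma[n]}x[n]+v[n], \tag{1}$$

where $x[n]\in\mathbb C^m$ and $y[n]\in\mathbb C^l$. The letter $\gamma[n]$ lies in $\mathcal A=\{0,1,\dots,d\}$ and is known to the estimator. The letter $0$ is an erasure, so $C_0=0$. We call the law of $\gamma$ the **channel**. It need not be stationary or Markov. A single erasure channel has $d=1$ and $C_1=C$. Larger alphabets describe parallel channels and sensor schedules.

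The remaining assumptions are those of [3]. The pair $(A,B)$ is controllable. Given $\gamma$, the vectors $x[0],w[n],v[n]$ are independent, zero-mean, circularly symmetric Gaussian. Their covariances are at most $\sigma^2I$, and those of $w[n],v[n]$ are at least $\sigma'^2I\succ0$. The noise covariances at time $n$ may depend on $\gamma[n]$.

Let $\Sigma_n$ be the covariance of $x[n]$ given $\gamma$ and $y[0],\dots,y[n-1]$. For real matrices, real Gaussian noise gives the same $\Sigma_n$.

**Definition 1.** For $q>0$, the system is **$q$-intermittent observable** if $\sup_n\mathbb E\|\Sigma_n\|^q<\infty$.

The filtered covariance satisfies $\Sigma_{n|n}\preceq\Sigma_n$ and $\Sigma_{n+1}\preceq A\Sigma_{n|n}A^\dagger+\sigma^2BB^\dagger$. Hence $q=1$ is the intermittent observability of [3].

Two nonzero eigenvalues of $A$ belong to the same *eigenvalue cycle* if their ratio is a root of unity. Let $\lambda_1,\dots,\lambda_r$ represent the cycles of modulus at least $1$.

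**Theorem 1** (Theorem 7 of [3]). *Let $d=1$ and let the erasures be i.i.d. with probability $p_e$. Let $p_i$ be the period of cycle $i$. Let $l_i$ be the least number of erasures per period that hides a nonzero combination of its eigenvectors. The system is intermittent observable if and only if $\max_i|\lambda_i|^2p_e^{\,l_i/p_i}<1$.*

It is remarked in [3] that other moments can be treated in the same way. For channels with memory the following is known.

**Theorem 2** (Theorem 14 of [8]). *Let $\gamma$ be a hidden Markov process such that*

1. *it is cyclostationary;*
2. *conditioning on the hidden state raises the probability of any future word by at most a constant factor;*
3. *its restricted transition operators satisfy the spectral and positivity conditions of [8, Assumption 13].*

*Let $\Phi_i$ be the upper limit of the $n$th root of the probability that the $n$-step observability matrix of cycle $i$ is rank deficient, maximized over starting times. The expected error is bounded if $\max_i|\lambda_i|^2\Phi_i<1$ and unbounded if $\max_i|\lambda_i|^2\Phi_i>1$.*

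In [8] the noise may be singular, and the worst initial covariance is taken instead. We keep the setting of [3]. In that setting we will remove conditions 1 and 3, decide the case of equality, and determine what happens without condition 2.

## III. Definitions and Notations

We write $a\lesssim b$ if $a\le Kb$ for a constant $K$ that does not depend on time indices or on the realization of $\gamma$. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

The first definition adapts the test channels of [3].

**Definition 2.** A **test set** of period $p$ is a set $S\subseteq(\mathcal A\setminus\{0\})\times\mathbb Z_p$. Its number of **hits** in the window $[s,s+n)$ is
$$N_S(s,n)=\#\{0\le k<n:(\gamma[s+k],\,k\bmod p)\in S\}.$$
Put $\phi_S(j)=\limsup_n\sup_s\mathbb P\{N_S(s,n)\le j\}^{1/n}$, and
$$\phi_S=\phi_S(0),\qquad \phi'_S=\sup_j\phi_S(j),\qquad \phi''_S=\inf_{\delta>0}\limsup_n\sup_s\mathbb P\{N_S(s,n)\le\delta n\}^{1/n}.$$

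Thus $\phi_S\le\phi'_S\le\phi''_S$ are the rates of windows with no hits, boundedly many hits, and a vanishing fraction of hits.

Next we attach test sets to the system. Choose $p\geq1$ so that eigenvalues in the same cycle have the same $p$th power, and let $\mu_i=\lambda_i^p$. No ratio $\mu_i/\mu_{i'}$ with $i\ne i'$ is a root of unity. Let $E_i$ and $V_i$ be the eigenspace and generalized eigenspace of $A^p$ for $\mu_i$. Let $\Pi_i$ be the spectral projection onto $V_i$, and $\Pi_0$ the one onto the stable modes.

**Definition 3.** For $u\in E_i\setminus\{0\}$, let $S(u)=\{(a,\,k\bmod p):C_aA^ku\ne0\}$. Let $\mathcal S_i$ be the finite family of these sets, and put
$$\rho=\max_{1\le i\le r}\ \max_{S\in\mathcal S_i}|\lambda_i|^{2q}\phi_S .$$
Define $\rho'$ and $\rho''$ in the same way from $\phi'_S$ and $\phi''_S$. All three are $0$ if $r=0$.

The hits of $S(u)$ are the times at which the trajectory of $u$ is seen. We will use two classes of channels.

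**Definition 4.** A channel has **property (M)** if there is $\zeta\ge1$ such that
$$\mathbb P(F\cap G)\le\zeta\,\mathbb P(F)\,\mathbb P(G)$$
for every $s$, every event $F$ determined by the letters before time $s$, and every event $G$ determined by the letters from time $s$ on.

The same inequality then holds for expectations of nonnegative variables. Condition 2 of Theorem 2 implies (M). Independent letters satisfy it, whether or not they are identically distributed. So does any function of a stationary or irreducible finite Markov chain, because the nonzero state probabilities are bounded below.

**Definition 5.** A channel has **property (L)** if there is $\eta>0$ such that
$$\mathbb P(F\cap\{\gamma[k]=0\})\ge\eta\,\mathbb P(F)$$
for every event $F=\{\gamma[j]\in U_j\text{ for all }j\in I\}$ with $I$ finite, $k\notin I$ and $0\in U_j\subseteq\mathcal A$.

For $d=1$, this says that given the loss of any set of packets, any other packet is lost with probability at least $\eta$. It places no limit on the memory of the channel.

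**Definition 6.** Let $\Psi(t,s)$ be the state transition matrix, which is $A^{t-s}$ for (1). A vector $x$ is **blind** on $[s,t)$ if $C_{\gamma[k]}\Psi(k,s)x=0$ for $s\le k<t$. The **blind gain** is
$$g(s,t)=\max\{|\Psi(t,s)x|:\ |x|\le1,\ x\text{ blind on }[s,t)\}.$$

Directly from the definition, $g(t,t)=1$ and

$$g(s,t)\le g(s,k)\,g(k,t)\qquad(s\le k\le t). \tag{2}$$

## IV. Outages with Sparse Packets: Main Intuition

A disturbance in a blind direction cannot be estimated, so $\|\Sigma_t\|\gtrsim g(s,t)^2$ for $t\ge s\ge m$. Lemma 1 below proves this. Applied to vectors in a single $E_i$, it gives the necessary condition $\rho\le1$. However, a blind vector may also combine several cycles, chosen so that they cancel at the few packets that arrive.

**Example 1.** Let $A=\mathrm{diag}(3,2)$, $B=I$, $C=[1\ \ 1]$ and $q=1$. Form the channel from i.i.d. blocks, where type $n$ has probability $(1-\alpha)\alpha^n$. Type $0$ is the word $1$, and type $n\ge1$ is the word $0^n10^n1$. Take the stationary version, which is mixing.

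A window of length $n$ is completely erased with probability $\asymp\alpha^n$, so $\rho=9\alpha$. Now suppose a block of type $n$ starts at time $s$. The vector $(3^{-n},-2^{-n})$ is blind on $[s,s+2n+1)$, and so $g(s,s+2n+1)\ge6^n$. Hence
$$\mathbb E\|\Sigma_{s+2n+1}\|\gtrsim(36\alpha)^n .$$
For $1/36<\alpha<1/9$, we have $\rho<1$ although the expected error is unbounded.

It remains to ask how many packets are needed to rule out such cancellation. After down-sampling by $p$ as in [3], the output of one sensor is an exponential polynomial with a bounded number of zeros. A bounded number of packets therefore separates the cycles algebraically. The difficulty is that the separation may be badly conditioned.

We deal with this by using packets that are close together. If a window of length $n$ has $\delta n$ hits, enough of them lie in an interval of bounded length. Only finitely many configurations can occur there. If the window has only a large bounded number of hits, enough of them lie in an interval of length $\epsilon n$. For algebraic eigenvalues the conditioning then costs at most $e^{O(\epsilon n)}$. These two observations lead to $\rho''$ and $\rho'$.

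Zeros of linear recurrences were used earlier by Jungers, Kundu and Heemels [9] to decide observability under data losses constrained by an automaton.

## V. Intermittent Observability Characterization

The first main result makes no assumption on the channel.

**Theorem 3.** *For every system (1), every channel and every $q>0$:*

*(i) If $\rho>1$, the system is not $q$-intermittent observable.*

*(ii) If $\rho''<1$, it is $q$-intermittent observable.*

*(iii) If the eigenvalues of $A$ are algebraic numbers and $\rho'<1$, it is $q$-intermittent observable.*

*Proof.* Sufficiency is proved in Section VII-B and necessity in Section VII-C. ∎

The second shows that the bounds meet under either channel property.

**Theorem 4.** *If the channel has property (L) or (M), then $\rho=\rho'=\rho''$. Hence the system is $q$-intermittent observable when $\rho<1$, and is not when $\rho>1$. Under (M), it is $q$-intermittent observable if and only if $\rho<1$.*

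*Proof.* See Section VII-E. ∎

Let us check this against the earlier results. For i.i.d. erasures with $d=1$, we have $\phi_S=p_e^{|S|/p}$ and $\min_{S\in\mathcal S_i}|S|/p=l_i/p_i$. This gives Theorem 1.

For Theorem 2, suppose $x\in V_i\setminus\{0\}$ is blind on a window. If a pair $(a,b)$ occurs $m$ times there, the polynomial $j\mapsto\mu_i^{-j}C_aA^{b+pj}x$ vanishes identically. The $A^p$-invariant subspace generated by $x$ therefore contains some $u\in E_i\setminus\{0\}$ with $N_{S(u)}\le dpm$. Consequently
$$\max_{S\in\mathcal S_i}\phi_S\le\Phi_i\le\max_{S\in\mathcal S_i}\phi_S',$$
and under (M) the two criteria coincide.

Under (L) alone, the case $\rho=1$ can go either way. Take $A=2$, $B=C=1$ and $q=1$. I.i.d. erasures with $p_e=1/4$ give $\rho=1$ and unbounded error. Now draw $p_e$ once from $[1/8,1/4]$ with density proportional to $1/4-p_e$. Property (L) holds and again $\rho=1$, but $\mathbb E\Sigma_n\lesssim\mathbb E(1-4p_e)^{-1}<\infty$.

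On every channel, $\rho''<1$ is the exact condition for stability with a margin. For $0<\eta<1$, define the *$\eta$-perturbation* by replacing $A$ with $(1+\eta)A$ and replacing each letter with $0$ independently with probability $\eta$.

**Corollary 1.** *For every system and every channel, some $\eta$-perturbation is $q$-intermittent observable if and only if $\rho''<1$.*

*Proof.* The perturbed channel has property (L), and scaling $A$ does not change the sets $S(u)$. A perturbed window has no hits with probability $\mathbb E\,\eta^{N_S}$, and
$$\eta^{\delta n}\,\mathbb P\{N_S\le\delta n\}\le\mathbb E\,\eta^{N_S}\le\mathbb P\{N_S\le\delta n\}+\eta^{\delta n}.$$
So the perturbed value of $\phi_S$ is at least $\phi''_S$, and tends to $\phi''_S$ as $\eta\downarrow0$. Stable modes remain stable for small $\eta$. Thus the perturbed value of $\rho$ is at least $(1+\eta)^{2q}\rho''$ and tends to $\rho''$. Apply Theorem 4. ∎

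**Corollary 2.** *Let an arbitrary deterministic sensor schedule be followed by i.i.d. erasures with probability $0<p_e<1$. Put*
$$\ell_i=\min_{S\in\mathcal S_i}\liminf_n\min_s N_S(s,n)/n,$$
*with hits counted in the schedule. The system is $q$-intermittent observable if and only if $\max_i|\lambda_i|^{2q}p_e^{\ell_i}<1$.*

*Proof.* The letters are independent, and all hits of a window are erased with probability $p_e^{N_S(s,n)}$. ∎

**Corollary 3.** *Let $h[n]$ be a zero-mean complex Gaussian process with bounded variance and arbitrary covariance. Suppose $d=1$ and packet $n$ is lost exactly when $|h[n]|\le\theta$, where $\theta>0$. The system is $q$-intermittent observable when $\rho<1$, and is not when $\rho>1$.*

*Proof.* Royen's Gaussian correlation inequality [10] states that $\mathbb P(F\cap G)\ge\mathbb P(F)\mathbb P(G)$ for symmetric convex sets under a centered Gaussian law. The loss of a given set of packets is such a set. Hence (L) holds with $\eta=\inf_n\mathbb P\{|h[n]|\le\theta\}>0$. ∎

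We also obtain the tail exponent, which Mo and Sinopoli [6] found for non-degenerate systems with Markovian losses.

**Corollary 4.** *Assume (M), and that $\phi_S<1$ for all $S\in\bigcup_i\mathcal S_i$. Suppose that*
$$q^\star=\min_{|\lambda_i|>1}\ \min_{S\in\mathcal S_i}\frac{\log(1/\phi_S)}{2\log|\lambda_i|}$$
*is finite. Then $\sup_n\mathbb P\{\|\Sigma_n\|>x\}=x^{-q^\star+o(1)}$ as $x\to\infty$.*

*Proof.* The upper bound follows from Theorem 4 and Markov's inequality for each $q<q^\star$. The lower bound follows from (6) and (7) below, applied to the minimizing $S$. ∎

### A. Extension to Random System Matrices

Let the dynamics depend on the letter as well:

$$x[n+1]=A_{\gamma[n]}x[n]+B_{\gamma[n]}w[n],\qquad y[n]=C_{\gamma[n]}x[n]+v[n]. \tag{3}$$

Assume that for some $\tau\geq1$, every state can be reached from $0$ along every word of length $\tau$ that has positive probability. System (1) is a special case with $\tau=m$. There are no eigenvalue cycles now, but the blind gain still decides stability.

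**Theorem 5.** *Assume (M), and let $G_n=\sup_s\mathbb E\,g(s,s+n)^{2q}$. For system (3), the following are equivalent.*

*(i) The system is $q$-intermittent observable.*

*(ii) $\lim_nG_n^{1/n}<1$.*

*(iii) $\zeta G_L<1$ for some $L$.*

*Proof.* See Section VII-D. ∎

For Markov jump systems, Costa and Astolfi [11] showed that stochastic detectability is sufficient for a bounded mean error. For deterministic $\gamma$, Theorem 5 is a form of the detectability criterion of Anderson and Moore [12].

## VI. Intermittent Kalman Filtering beyond Eigenvalue Cycles

Example 1 shows that the criterion $\rho<1$ needs some hypothesis on the channel. For algebraic eigenvalues, which include those of all rational matrices, we can identify the weakest one.

**Theorem 6.** *For every channel and every $q>0$, the following are equivalent.*

*(i) Every system (1) with algebraic eigenvalues and $\rho<1$ is $q$-intermittent observable.*

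*(ii) $\phi_S=\phi'_S$ for every test set $S$.*

*Proof.* See Section VII-F. ∎

The word "algebraic" cannot be deleted from Theorem 3(iii) or Theorem 6.

**Example 2.** Let $n_1=2$, $n_{k+1}=2^{n_k^4}$ and $\theta=\sum_k1/n_k$, which is irrational. The channel chooses $k$ with probability proportional to $e^{-n_k^2}$. It then delivers every $n_k$th packet, with a uniformly random phase.

This channel satisfies (ii). If one of its periodic patterns avoids $S$, then $\phi_S=\phi_S'=1$. Otherwise every pattern has a hit in each $pn_k$ consecutive steps. Then $N_S(s,n)\le j$ forces $n_k>n/(p(j+1))$, and so $\phi'_S=0$.

Take $A=2\,\mathrm{diag}(1,e^{2\pi\mathrm i\theta})$, $B=I$ and $C=[1\ \ 1]$, so that $\rho=\rho'=0$. Suppose $k$ is chosen and a packet is delivered at time $1$. The disturbance $w[0]=(1,-1)$ produces delivered outputs of size at most $4\pi n_k^3\,2^{n_k^3-n_k^4}$ up to time $t=1+n_k^3$. Observation noise of bounded total norm cancels them, so (5) below gives $\|\Sigma_t\|\gtrsim4^{n_k^3}$. This event has probability $\asymp e^{-n_k^2}/n_k$. Thus the system is not $q$-intermittent observable for any $q$.

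For almost every system we can find the threshold even when (ii) fails. Let $d=1$. Almost every $A$ has simple eigenvalues, none on the unit circle and no two in the same cycle. Order the unstable ones so that $|\lambda_1|\ge\dots\ge|\lambda_r|>1$.

At time $t$, let $k_1<k_2<\cdots$ be the ages of the received packets. These are the $k\ge1$ with $\gamma[t-k]=1$, where every $k>t$ counts as received. Put $\kappa_0=0$, $\kappa_i=k_{\lceil i/l\rceil}$ and
$$\Theta_t=\prod_{i=1}^r|\lambda_i|^{2(\kappa_i-\kappa_{i-1})}.$$

**Theorem 7.** *For Lebesgue-almost every real pair $(A,C)$, and almost every complex pair, there is $c\ge0$ such that*
$$\Theta_t(1+\log\Theta_t)^{-c}\lesssim\|\Sigma_t\|\lesssim\Theta_t(1+\log\Theta_t)^{c}$$
*for all erasure patterns and all $t\ge m$. Hence, on every channel, $\|\Sigma_t\|$ and $\Theta_t$ have the same critical moment.*

*If in addition the $|\lambda_i|$ are distinct, as they are for almost every complex pair, one can take $c=0$. Then, on every channel, the system is $q$-intermittent observable if and only if $\sup_t\mathbb E\,\Theta_t^q<\infty$.*

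*Proof.* See Section VII-G. ∎

The factor $36^n=9^n4^n$ of Example 1 has this form. Products of this kind appear as upper bounds for widely separated packets in [2]. Here the estimate is two-sided and holds for every pattern.

## VII. Proofs

### A. Hidden Trajectories

We first replace the Kalman filter by a deterministic problem. This subsection applies to both (1) and (3). For a fixed realization of $\gamma$, call $z[0],\dots,z[t]$ a **hidden trajectory** if
$$|z[0]|\le1,\qquad |z[k+1]-\Psi(k+1,k)z[k]|\le1,\qquad |C_{\gamma[k]}z[k]|\le1\qquad(0\le k<t).$$
Let $R_t$ be the supremum of $|z[t]|$ over hidden trajectories.

**Lemma 1.** *Almost surely, for all $t$,*

$$\sum_{s=\tau}^t g(s,t)^2\lesssim\|\Sigma_t\|\lesssim R_t^2. \tag{4}$$

*Proof.* Write each of $x[0],w[k],v[k]$, for $k<t$, as the square root of its covariance times a standard Gaussian vector. Stack these standard vectors into $\xi$. Then $x[t]=X\xi$ and $(y[0],\dots,y[t-1])=Y\xi$ for some matrices $X,Y$. With $P$ the orthogonal projection onto $\ker Y$,

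$$\Sigma_t=XPX^\dagger,\qquad \|\Sigma_t\|^{1/2}=\max\{|X\xi|:\ |\xi|\le1,\ Y\xi=0\}. \tag{5}$$

If $|\xi|\le1$ and $Y\xi=0$, the state sequence generated by $\xi$ is a fixed constant times a hidden trajectory. This proves the upper bound.

For the lower bound, let $\tau\le s\le t$ with $g(s,t)>0$, and let $u_s$ be a blind unit vector attaining $g(s,t)$. Choose $w[k]$ on $[s-\tau,s)$ to steer the state from $0$ to $u_s$. On the same interval put $v[k]=-C_{\gamma[k]}x[k]$. Set the initial state and all other noises to zero.

The corresponding vector $\xi_s$ lies in $\ker Y$ and satisfies $|X\xi_s|=g(s,t)$. Controllability and $\sigma'>0$ give $|\xi_s|\lesssim1$. For $s$ in one residue class modulo $\tau$, the $\xi_s$ have disjoint supports and are orthogonal. Over such a class,
$$\sum_s\frac{|X\xi_s|^2}{|\xi_s|^2}\le\operatorname{tr}\Sigma_t\le m\|\Sigma_t\|.$$
Adding the $\tau$ classes completes the proof. ∎

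### B. Sufficiency Proof of Theorem 3

• *Reduction to one cycle.* Every hidden trajectory satisfies
$$|\Pi_0z[t]|\lesssim1,\qquad |\Pi_iz[t]|\lesssim(t+1)^{m+1}|\lambda_i|^t .$$
By Lemma 1, it suffices to bound $\mathbb E\sup_z|\Pi_iz[t]|^{2q}$ uniformly in $t$, for each $i\ge1$. The next lemma treats each cycle without reference to the hits of the others.

**Lemma 2.** *There are a constant $Z_1$ and a function $H$, depending only on the system, with the following property. Let $1\le L\le n\le t$, and suppose*
$$N_S(t-n,n)>Z_1n/L\qquad\text{for all }S\in\mathcal S_i .$$
*Then every hidden trajectory satisfies $|\Pi_iz[t]|\le H(L)\,n^{3m+1}|\lambda_i|^n$. If the eigenvalues of $A$ are algebraic, one can take $H(L)=e^{cL}$ for a constant $c$.*

*Proof.* See Appendix B. ∎

• *Choice of $L$.* Let $\psi$ be $\max_{S\in\mathcal S_i}\phi''_S$ in case (ii), and $\max_{S\in\mathcal S_i}\phi'_S$ in case (iii). Choose $\epsilon>0$ with
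$$(e^\epsilon|\lambda_i|)^{2q}(\psi+\epsilon)<1 .$$

In case (ii), choose $\delta>0$ so that $\sup_s\mathbb P\{N_S(s,n)\le\delta n\}\lesssim(\psi+\epsilon)^n$ for all $S\in\mathcal S_i$. Take $L=\lceil Z_1/\delta\rceil$, which is constant.

In case (iii), take $L=\lceil\delta n\rceil$, where $0<\delta<1$ and $c\delta\le\epsilon/2$. Then $H(L)\lesssim e^{\epsilon n/2}$, and $Z_1n/L\le Z_1/\delta$ is bounded.

In both cases there is $n_0$ such that the following holds for $n_0\le n\le t$. The hypothesis of Lemma 2 fails with probability $\lesssim(\psi+\epsilon)^n$. When it holds, $\sup_z|\Pi_iz[t]|\lesssim(e^\epsilon|\lambda_i|)^n$.

• *Bounding the moment.* Let $T$ be the least $n\in[n_0,t]$ for which the hypothesis holds, and let $T=t$ if there is none. Then $\sup_z|\Pi_iz[t]|\lesssim(e^\epsilon|\lambda_i|)^T$ in either event, and $\mathbb P\{T\ge n\}\lesssim(\psi+\epsilon)^n$. Therefore
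$$\mathbb E\sup_z|\Pi_iz[t]|^{2q}\lesssim\sum_{n\ge0}\big[(e^\epsilon|\lambda_i|)^{2q}(\psi+\epsilon)\big]^n<\infty,$$
uniformly in $t$. ∎

### C. Necessity Proof of Theorem 3

Let $S=S(u)\in\mathcal S_i$ and $n\ge m$. If $N_S(s,n)=0$, then $A^mu$ is blind on $[s+m,s+n)$. Since $|A^nu|\asymp|\lambda_i|^n$, Lemma 1 gives

$$\|\Sigma_{s+n}\|\gtrsim|\lambda_i|^{2n}\qquad\text{on }\{N_S(s,n)=0\}. \tag{6}$$

Thus $\mathbb E\|\Sigma_{s+n}\|^q\gtrsim|\lambda_i|^{2qn}\,\mathbb P\{N_S(s,n)=0\}$. This is unbounded over $s,n$ when $|\lambda_i|^{2q}\phi_S>1$. ∎

### D. Proof of Theorem 5

By (2) and (M), the sequence $\zeta G_n$ is submultiplicative. Hence $\lim_nG_n^{1/n}=\inf_n(\zeta G_n)^{1/n}$, and (ii) is equivalent to (iii).

• *(iii) implies (i).* Fix $L$ with $\zeta G_L<1$, and let $z$ be a hidden trajectory. On $[s,s+L]$, it differs from $\Psi(k,s)z[s]$ by a bounded amount. The vectors $C_{\gamma[k]}\Psi(k,s)z[s]$, for $s\le k<s+L$, are therefore bounded.

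There are finitely many words of length $L$, so $z[s]$ is within a bounded distance of the blind subspace of $[s,s+L)$. Its orthogonal projection onto that subspace has norm at most $|z[s]|$. Consequently, for a constant $K\ge1$,
$$|z[s+L]|\le g(s,s+L)\,|z[s]|+K .$$
Iteration gives
$$R_{jL}\le K\sum_{h=0}^{j}\ \prod_{k=h}^{j-1}g\big(kL,(k+1)L\big).$$
By (M), the product has $2q$th moment at most $(\zeta G_L)^{j-h}$. Use Minkowski's inequality if $2q\ge1$, and subadditivity of $x^{2q}$ otherwise. This bounds $\mathbb ER_{jL}^{2q}$ uniformly in $j$. Since $R_t\lesssim1+R_{L\lfloor t/L\rfloor}$, Lemma 1 gives (i).

• *(i) implies (iii).* We show that $G_n\to0$, by a stopping-time version of Datko's argument [13]. Let $D_t=\sum_{s=\tau}^tg(s,t)^2$. By Lemma 1, $K=\sup_t\mathbb ED_t^q$ is finite. Put $M=\max(1,\max_a\|A_a\|)$.

Let $s\ge\tau$, $t=s+n$, $0<\epsilon<1$ and $h\in\{1,2,\dots\}$. Let $T$ be the least $k\in[1,n]$ with $g(t-k,t)^2\notin(\epsilon,2^h)$, and let $T=n$ if there is none. The event $\{T=k\}$ depends only on letters from time $t-k$ on. By (2) and (M),
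$$\mathbb E\,g(s,t)^{2q}\le\sum_k\mathbb E\big[g(s,t-k)^{2q}\,g(t-k,t)^{2q}\,\mathbf 1\{T=k\}\big]\le\zeta K\,\mathbb E\,g(t-T,t)^{2q}.$$

If the interval $(\epsilon,2^h)$ is left upwards, then $g(t-T,t)^2\le M^22^h$ and $D_t\ge2^h$. If it is never left, then $D_t\ge n\epsilon$. Hence
$$\mathbb E\,g(t-T,t)^{2q}\le\epsilon^q+M^{2q}\,2^{hq}\,\mathbb P\{D_t\ge2^h\}+2^{hq}K(n\epsilon)^{-q}.$$

We have $\sum_{h\ge1}2^{hq}\,\mathbb P\{D_t\ge2^h\}\le K/(1-2^{-q})$. So for any $h_0$ and $t$, some $h\le h_0$ makes the middle term $\lesssim1/h_0$. Let $n\to\infty$, and then let $\epsilon\downarrow0$ and $h_0\to\infty$. This shows that $\sup_{s\ge\tau}\mathbb E\,g(s,s+n)^{2q}\to0$. For $s<\tau$, use $g(s,t)\le M^\tau g(\tau,t)$. ∎

### E. Proof of Theorem 4

Fix a test set $S$ of period $p$.

• *Property (L).* For $I\subseteq W=[s,s+n)$, let $F_I$ be the event that no time in $I$ is a hit. An erasure is never a hit, so (L) gives $\mathbb P(F_{I\cup\{k\}})\ge\eta\,\mathbb P(F_I)$. For $0<\delta<1$, the event $\{N_S\le\delta n\}$ is covered by the events $F_{W\setminus J}$ with $|J|=\lfloor\delta n\rfloor$. Thus
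$$\mathbb P\{N_S(s,n)\le\delta n\}\le\Big(\frac e{\delta\eta}\Big)^{\delta n}\,\mathbb P\{N_S(s,n)=0\}.$$
Taking $n$th roots and letting $\delta\downarrow0$ gives $\phi''_S=\phi_S$.

• *Property (M).* Let $L$ be a multiple of $p$, let $b_L=\sup_s\mathbb P\{N_S(s,L)=0\}$, and let $\delta<1/L$. If a window has at most $\delta n$ hits, all but $\delta n$ of its $\lfloor n/L\rfloor$ consecutive blocks of length $L$ have none. For large $n$, (M) gives
$$\mathbb P\{N_S(s,n)\le\delta n\}\le2^{n/L}\min(1,\zeta b_L)^{\lfloor n/L\rfloor-\delta n}.$$
Taking $n$th roots and letting $\delta\downarrow0$, we obtain

$$\phi_S^L\le(\phi''_S)^L\le2\zeta b_L . \tag{7}$$

Letting $L\to\infty$ gives $\phi''_S=\phi_S$. In both cases, Theorem 3 now settles $\rho\ne1$.

• *The critical case.* Assume (M) and $q$-intermittent observability. Theorem 5 gives $G_L\to0$. Let $S\in\mathcal S_i$ and let $L$ be a multiple of $p$. On $\{N_S(s,L)=0\}$ we have $g(s,s+L)\ge|\lambda_i|^L$. By (7),
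$$(|\lambda_i|^{2q}\phi_S)^L\le2\zeta|\lambda_i|^{2qL}b_L\le2\zeta G_L\to0 .$$
Hence $\rho<1$. ∎

### F. Proof of Theorem 6

Condition (ii) implies (i) by Theorem 3(iii). Conversely, suppose $\phi_S(j)>\phi_S$ for some $j$ and some test set $S$ of period $p$. Choose a rational $\alpha>1$ with
$$\alpha^{2q}\phi_S<1<\alpha^{2q}\phi_S(j).$$

• *Construction.* Let $U$ be the cyclic shift $Ue_b=e_{b+1}$ on $\mathbb C^{\mathbb Z_p}$. Let $\Delta_a$ be the projection onto the coordinates $b$ with $(a,b)\in S$. The number $\omega=(3+4\mathrm i)/5$ has modulus $1$. It is not an algebraic integer, so it is not a root of unity. Define
$$A=\alpha\,U\otimes\mathrm{diag}(1,\omega,\dots,\omega^j),\qquad B=I,\qquad C_a=\Delta_a\otimes[1\ \cdots\ 1].$$

• *The criterion is satisfied.* The eigenspaces of $A^p$ are $\mathbb C^{\mathbb Z_p}\otimes e_h$, for $0\le h\le j$. If $u=u'\otimes e_h$ and $u'_b\ne0$, then $S(u)$ contains $\{(a,k):(a,k+b)\in S\}$. A window with no hits of $S(u)$ therefore has no hits of $S$ once fewer than $p$ initial letters are dropped. Thus $\phi_{S(u)}\le\phi_S$, and $\rho<1$.

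• *The error is unbounded.* Suppose $N_S(s,n)\le j$. Choose $c\in\mathbb C^{j+1}\setminus\{0\}$ with $\sum_hc_h\omega^{hk}=0$ at each hit $k$. Since
$$C_aA^k(e_0\otimes c)=\alpha^k\Big(\sum_hc_h\omega^{hk}\Big)\Delta_ae_k,$$
the vector $e_0\otimes c$ is blind on $[s,s+n)$. The matrix $A/\alpha$ is unitary, so $g(s+m,s+n)=\alpha^{n-m}$ for $n\ge m$. By Lemma 1,
$$\mathbb E\|\Sigma_{s+n}\|^q\gtrsim\alpha^{2qn}\,\mathbb P\{N_S(s,n)\le j\},$$
which is unbounded over $s,n$. Hence (i) fails. ∎

### G. Proof of Theorem 7

The case $r=0$ follows from Lemma 1, so let $r\ge1$. Work in an eigenbasis, and let $c_{ji}$ be the entries of $C$ on the unstable modes.

Consider the determinants $\det(c_{j_ai_b}\lambda_{i_b}^{-n_a})_{a,b=1}^h$. Here $i_1<\dots<i_h\le r$, the integers $n_a$ satisfy $1\le n_1\le\dots\le n_h$, and the pairs $(j_a,n_a)$ are distinct.

**Lemma 3.** *For almost every real or complex $(A,C)$, there is $c\ge0$ such that all these determinants satisfy*

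$$\big|\det(c_{j_ai_b}\lambda_{i_b}^{-n_a})\big|\gtrsim n_h^{-c}\prod_{a=1}^h|\lambda_{i_a}|^{-n_a}. \tag{8}$$

*If in addition the $|\lambda_i|$ are distinct, one can take $c=0$.*

*Proof.* See Appendix C. ∎

Restrict $A$ and $C$ to the unstable modes. Let $O$ consist of the first $r$ rows of the stacked matrices $CA^{-k_1},CA^{-k_2},\dots$. Its rows have ages $\kappa_1,\dots,\kappa_r$. Put
$$P_0=\prod_{i=1}^r|\lambda_i|^{-\kappa_i},\qquad P_1=\prod_{i=2}^r|\lambda_i|^{-\kappa_{i-1}},$$
so that $P_1/P_0=\Theta_t^{1/2}$. We use the rearrangement inequality as in [3]. It shows that $P_0$ is the largest of the products $\prod_a|\lambda_{\pi(a)}|^{-\kappa_a}$ over permutations $\pi$, and that every cofactor of $O$ is $\lesssim P_1$.

• *Upper bound.* Let $x$ be the unstable part of $z[t]$ for a hidden trajectory $z$. Since $\sum_k\|A^{-k}\|<\infty$ on these modes, the unstable part of $z[t-k]$ is $A^{-k}x+O(1)$. The stable part is bounded. Hence $|CA^{-k}x|\lesssim1$ at every received age $k\le t$. The same holds for $k>t$, because $|z[0]|\le1$. Thus $|Ox|\lesssim1$, and Cramer's rule with (8) gives $|x|\lesssim\kappa_r^cP_1/P_0$.

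• *Lower bound.* Now let $x$ be the vector of cofactors of the last row of $O$. It is annihilated by the other rows, and hence by every packet of age less than $\kappa_r$. By (8), $|x_1|\gtrsim\kappa_r^{-c}P_1$. Expanding the cofactors gives $|A^{-\kappa_r}x|\lesssim P_0$.

Put $s=\max(t-\kappa_r+1,m)$. Since $\kappa_r\le t+m$, we have $\kappa_r-2m\le t-s<\kappa_r$. The vector $A^{-(t-s)}x$ is blind on $[s,t)$, and so $g(s,t)\gtrsim\kappa_r^{-c}P_1/P_0$.

Finally, $\Theta_t\ge|\lambda_r|^{2\kappa_r}$ gives $\kappa_r\lesssim\log\Theta_t$. Lemma 1 turns the two bounds into the theorem, with $2c$ in place of $c$. ∎

## VIII. Comments

Eigenvalue cycles decide stability when a few packets in a long outage cost the channel little to remove. Weak dependence is one reason for this, and property (L) is another. For a given channel, Theorem 6 shows that this is the entire issue when the eigenvalues are algebraic.

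Two questions are left open. First, for a system outside the full-measure set of Theorem 7, we do not determine stability on a channel with $\rho<1<\rho'$. Only the robust form of the question is answered there, by Corollary 1.

Second, we do not know the exact class of channels on which the criterion holds for all systems, including those with transcendental eigenvalues. The condition $\phi_S=\phi''_S$ for all $S$ is sufficient. The condition $\phi_S=\phi'_S$ for all $S$ is necessary, and Example 2 shows that it is not sufficient.

## IX. Appendix

### A. Zeros of Exponential Polynomials

**Theorem 8** (Schmidt [14]). *Consider a nonzero complex linear recurrence sequence on $\mathbb Z$ in which no ratio of two distinct characteristic roots is a root of unity. Its number of zeros is bounded in terms of its order alone.*

We need a quantitative consequence on finite intervals.

**Lemma 4.** *There are an integer $Z$ and a function $H_0\ge1$ with the following property. Let*
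$$f(k)=\sum_{i=1}^rQ_i(k)\mu_i^k,\qquad \deg Q_i<m,$$
*and let $J\subseteq\{0,\dots,L\}$ with $L\geq1$ and $|J|\ge Z$. Then every coefficient of every $Q_i$ has modulus at most $H_0(L)\max_{k\in J}|f(k)|$. If the $\mu_i$ are algebraic, one can take $H_0(L)=e^{cL}$.*

*Proof.* By Theorem 8, there is $Z$ such that every nonzero $f$ of this form has fewer than $Z$ integer zeros. The $mr$ functions $k^e\mu_i^k$, with $0\le e<m$, are linearly independent. Their evaluation matrix on $J$ therefore has full column rank, and contains an invertible $mr\times mr$ submatrix. For each $L$ there are finitely many such submatrices, which gives $H_0$.

For algebraic $\mu_i$ we use Liouville's argument. Choose a positive integer $D$ such that every $D\mu_i$ is an algebraic integer. If $\Delta$ is the determinant of the submatrix, then $D^{mrL}\Delta$ is a nonzero algebraic integer in the fixed field $\mathbb Q(\mu_1,\dots,\mu_r)$. Its conjugates have modulus at most $e^{c_1L}$, and their product is a nonzero integer. Hence $|\Delta|\ge e^{-c_2L}$. All cofactors are at most $e^{c_3L}$, and Cramer's rule finishes the proof. ∎

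### B. Proof of Lemma 2

In this proof, the constants in $\lesssim$ are also independent of $L$. Put $s=t-n$, $F=A^p$ and $Z_1=2Zdp$. On $V_i$ we have $\|A^k\|\lesssim(1+|k|)^m|\lambda_i|^k$ for all $k\in\mathbb Z$. Since $|\lambda_i|\ge1$, a hidden trajectory satisfies

$$|\Pi_iz[s']-A^{s'-s}\Pi_iz[s]|\lesssim n^{m+1}|\lambda_i|^{s'-s}\qquad(s\le s'\le t). \tag{9}$$

• *Finding nearby packets.* Let $a\ne0$ and $0\le b<p$. Call $(a,b)$ *frequent* if more than $2Zn/L$ indices $k\in[0,n)$ have $\gamma[s+k]=a$ and $k\equiv b\pmod p$. By hypothesis, every $S\in\mathcal S_i$ contains a frequent pair.

The window is covered by at most $2n/L$ intervals of length $L$. A frequent pair therefore occurs at least $Z$ times in one of them. Write these times as $s'+pj$ for $j\in J$, where $s'=s+b+ph$ is the first of them and $0\le pj\le L$.

• *Separating the cycles.* For $j\in J$ we have $|C_az[s'+pj]|\le1$. The increments of $z$ over at most $L$ steps contribute $O(e^{c_0L})$ for a constant $c_0\geq0$, and the stable part is bounded. Hence
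$$\Big|\sum_{i'=1}^rC_aF^j\Pi_{i'}z[s']\Big|\lesssim e^{c_0L}\qquad(j\in J).$$

Each coordinate of $C_aF^j\Pi_{i'}z[s']$ has the form $Q(j)\mu_{i'}^j$ with $\deg Q<m$, and this formula is valid for all $j\in\mathbb Z$. Lemma 4 bounds the coefficients of $Q$. Evaluating the term $i'=i$ at $j=k-h$ gives
$$|C_aF^{k-h}\Pi_iz[s']|\lesssim H_0(L)e^{c_0L}n^m\qquad(0\le k<m).$$
By (9), $F^{-h}\Pi_iz[s']=A^b\Pi_iz[s]+O(n^{2m+1})$. Thus, for every frequent pair,

$$|C_aA^bF^k\Pi_iz[s]|\lesssim H_0(L)e^{c_0L}n^{2m+1}\qquad(0\le k<m). \tag{10}$$

• *Recovering the cycle.* Consider the common kernel in $V_i$ of the maps $C_aA^bF^k$ appearing in (10). It is $F$-invariant by the Cayley–Hamilton theorem. If it were nonzero, it would contain some $u\in E_i\setminus\{0\}$. Then $S(u)$ would contain no frequent pair, which is a contradiction.

The common kernel is therefore zero. There are finitely many possible sets of frequent pairs, so (10) gives
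$$|\Pi_iz[s]|\lesssim H_0(L)e^{c_0L}n^{2m+1}.$$
Applying (9) with $s'=t$ proves the lemma, with $H(L)$ a constant multiple of $H_0(L)e^{c_0L}$. ∎

### C. Proof of Lemma 3

• *Coordinates.* Near a matrix with simple eigenvalues, the eigenbasis can be chosen smoothly. The map $(A,C)\mapsto(\lambda_i,c_{ji})$ is then a submersion, where in the real case we keep one member of each conjugate pair. It suffices to treat almost all nonzero values of these numbers.

Fix the signs of those that are constrained to be real. Let the real vector $\theta$ list the logarithms of all the moduli and the arguments of the other numbers. We may restrict $\theta$ to a bounded box.

Put $K=n_h$ and $N=h!$. The determinant is
$$f(\theta)=\sum_\pi\pm e^{w_\pi\cdot\theta},$$
where the $N$ vectors $w_\pi$ have Gaussian-integer entries and $|w_\pi|\lesssim K$. They are distinct, because each monomial records which pair $(j_a,n_a)$ is assigned to each column. In particular, $f\ne0$ almost everywhere. Let $M(\theta)$ be the largest modulus of a term.

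• *Small values.* Choose a real unit vector $e$ such that the numbers $w_\pi\cdot e$ are separated by $\gtrsim1$. A random direction has this property with positive probability. Differentiate $f$ along $e$ and invert the resulting Vandermonde matrix. At each point this gives some $0\le\nu<N$ with
$$|f^{(\nu)}|\gtrsim K^{-N}M .$$

Also $|f^{(\nu+1)}|\lesssim K^NM$, and $M$ varies by a bounded factor over distances $1/K$. Cut each line in direction $e$ into segments whose length is a small constant times $K^{-2N}$. On each segment, the real or imaginary part of one $f^{(\nu)}$ has modulus $\gtrsim K^{-N}M$ throughout.

We use the standard sublevel estimate. If a real function satisfies $|\varphi^{(\nu)}|\ge a$ on an interval, with $\nu\ge1$, then $\{|\varphi|\le b\}$ has length at most $C_\nu(b/a)^{1/\nu}$. For $c>N$ and large $K$, it follows that $\{|f|\le K^{-c}M\}$ has length $\lesssim K^{1-c/N}$ in each segment. This set is empty when $\nu=0$. By Fubini's theorem, its measure in the box is $\lesssim K^{2N+1-c/N}$.

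There are $O(K^r)$ determinants with $n_h=K$. For large $c$, the Borel–Cantelli lemma shows that almost every $\theta$ satisfies $|f|>K^{-c}M$ for all but finitely many determinants. The exceptions are nonzero almost everywhere and can be absorbed into the constant. This proves (8).

• *Distinct moduli.* Divide each determinant by $\prod_a|\lambda_{i_a}|^{-n_a}$, and suppose the quotients tend to zero along some sequence. Pass to a subsequence on which $h$, the $i_a$ and the $j_a$ are fixed, and each gap $n_a-n_{a-1}$ is either constant or tends to infinity. The unbounded gaps divide the rows into clusters.

Up to a constant factor, the normalized term of a permutation $\pi$ has modulus
$$\exp\Big(-\sum_{a\ge2}(n_a-n_{a-1})\sum_{b\ge a}\big(\log|\lambda_{i_{\pi(b)}}|-\log|\lambda_{i_b}|\big)\Big).$$
Each inner sum is nonnegative, and is positive unless $\pi$ preserves $\{a,\dots,h\}$. So the terms that do not preserve the clusters tend to zero.

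The remaining terms add up to the product of the normalized cluster determinants. Each of these has constant modulus along the subsequence and is nonzero by (8). This is a contradiction, so (8) holds with $c=0$. ∎
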